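\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{Finiteness of the Multidimensional Multiscale Statistic\\ by Rounding and a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the Brownian sheet on $[0,1]^d$, $d\ge1$. Datta and Sen proved that the multiscale statistic formed from kernel averages of $W$ over all axis-aligned boxes is finite almost surely, extending a theorem of D\"umbgen and Spokoiny for $d=1$. We give a short proof. The corners of a box of volume about $2^{-\ell}$ are rounded digit by digit in base $(\ell+2)^2$, and a union bound controls all the roundings. No packing estimate, Orlicz norm, maximal inequality or concentration theorem is needed. The argument yields an exponential tail bound, and a few more lines give the general theorem of Datta and Sen on processes with sub-Gaussian increments.

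\medskip\noindent
\textbf{MSC subject classifications:} Primary 62G10; secondary 60G15, 60G17.

\noindent
\textbf{Keywords and phrases:} Brownian sheet, chaining, multiscale statistic, multivariate white noise model, signal detection.
\end{abstract}

\section{Introduction}

Suppose that we observe a process $Y$ satisfying
\[
dY(x)=\sqrt n\,f(x)\,dx+dW(x),\qquad x\in[0,1]^d,
\]
where $W$ is a Brownian sheet, $n$ is known and $f\in L_1([0,1]^d)$ is unknown. Datta and Sen \cite{DS18} test $f=0$ with a statistic that scans all locations and all bandwidths at once. They obtain asymptotically minimax tests against H\"older alternatives and against signals that are constant on a box. These results rest on their main theorem: under the null hypothesis the statistic is finite almost surely, so that it has finite critical values. The purpose of this paper is to prove that theorem simply.

\subsection{The multiscale statistic in $d$ dimensions}

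As in \cite{DS18}, a \emph{kernel} is a function $\psi\in L_2(\R^d)$ that vanishes outside $[-1,1]^d$, has bounded Hardy--Krause variation (Definition~\ref{def:HK}) and has positive integral. Let $\F$ be the set of all \emph{boxes}
\[
B=\prod_{i=1}^d[t_i-h_i,t_i+h_i]\subseteq[0,1]^d,\qquad h_1,\dots,h_d>0 .
\]
We write $|\cdot|$ for the volume of a box or the length of an interval, and $\norm{\cdot}$ for the $L_2$ norm. Put
\[
\psi_B(x):=\psi\Big(\frac{x_1-t_1}{h_1},\dots,\frac{x_d-t_d}{h_d}\Big),
\qquad
\hat\Psi(B):=\frac1{\norm{\psi_B}}\int\psi_B\,dY,
\]
and note that $\norm{\psi_B}^2=2^{-d}|B|\,\norm{\psi}^2$. The \emph{multiscale statistic} is
\begin{equation}\label{eq:T}
T(Y,\psi):=\sup_{B\in\F}\frac{|\hat\Psi(B)|-\Gamma(|B|)}{D(|B|)},
\end{equation}
where, for $0<r\le1$,
\[
\Gamma(r):=\sqrt{2\log(1/r)},\qquad D(r):=\frac{\log\log(e^e/r)}{\sqrt{\log(e/r)}} .
\]
When $Y=W$ we write $Z(B)$ for $\hat\Psi(B)$. Each $Z(B)$ is standard normal. As usual, the supremum refers to the version of $Z$ with continuous paths (Remark~\ref{rem:version}).

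\subsection{Idea of the proof}

For boxes of volume about $2^{-\ell}$, we have to bound $Z^2(B)$ by $2\ell\log2+O(\log\ell)$. The error term leaves room for two losses. We may multiply the number of boxes in a union bound by a fixed power of $\ell$, and we may multiply the resulting threshold by $1+O(1/\ell)$.

Set $b=\ell+2$, and round each side of $B$ to relative precision $b^{-2},b^{-4},b^{-6},\dots$. The first rounding has $2^\ell b^{O(1)}$ possible outcomes, which is a loss of the first kind. The subsequent corrections to $Z$ have standard deviations of order $b^{-1},b^{-2},\dots$. They are so small that, even when counted wastefully, they add up to a loss of the second kind.

\subsection{Literature review and connection to earlier proofs}

The statistic and the theorem for $d=1$ are due to D\"umbgen and Spokoiny \cite{DS01}. The proof for general $d$ in \cite{DS18} has two long parts. The first extends \cite[Theorem 6.1]{DS01} to a general theorem on sub-Gaussian processes. It derives a global modulus of continuity from an Orlicz-norm maximal inequality \cite[Theorem 2.2.4]{VW96}, splits each exceedance between a net and that modulus, and tunes the split and the mesh against each other. The second part bounds the packing numbers of boxes in the symmetric difference metric. The journal version \cite{DS21} strengthens finiteness to a subexponential tail bound. Our statement numbers and comparisons refer to the preprint \cite{DS18}.

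Our proof is a chaining argument in the tradition of Kolmogorov and L\'evy, and its ingredients have precedents. A net whose relative mesh is a negative power of the logarithm of the scale already appears in \cite{DS01,DS18}. Walther \cite{W10} approximates rectangles by explicit grids adapted to their side lengths, and applies a union bound with weight $\ell^{-2}$ on the $\ell$th block of sizes; see also \cite{KW,WP}. There the union bound controls a scan over the grid, for a finite sample.

The closest precedent for our Lemma~\ref{lem:union} is Sharpnack \cite[Theorem 2]{S18}. He bounds a supremum at a single scale by a generic chaining that starts at a deep level and uses partitions of size $a^{a^k}$, with $a$ close to $1$. His multiscale bound carries an iterated logarithm of the finest scale scanned, whereas \eqref{eq:T} involves all scales.

The simplification here comes from letting the \emph{ratio} of the chain grow with $\ell$. The remainder after the first rounding is then bounded by an elementary series, and the geometry reduces to counting grid points.

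\subsection{Organization of the paper}

Section~\ref{sec:main} states the results and Section~\ref{sec:disc} discusses them. Section~\ref{sec:proofs} contains the complete proof of Theorem~\ref{thm:main}. The general Theorem~\ref{thm:general}, which that proof does not use, is proved in Appendix~\ref{app}.

\section{Multidimensional multiscale statistic}\label{sec:main}

The following is \cite[Theorem 2.1]{DS18}, together with a tail bound of the type given in \cite{DS21}; see Section~\ref{pf:main} for the proof.

\begin{theorem}\label{thm:main}
For every $d\ge1$ and every kernel $\psi$ there is a constant $C$ such that
\[
\p\big(T(W,\psi)>C(1+s)\big)\le2e^{-s}\qquad\text{for all }s\ge0 .
\]
In particular, $T(W,\psi)<\infty$ almost surely.
\end{theorem}

We need two lemmas. Call a random variable $\xi$ \emph{$K$-sub-Gaussian} if $\p(|\xi|>\eta)\le Ke^{-\eta^2/2}$ for all $\eta>0$. A centered normal variable of variance at most $1$ is $1$-sub-Gaussian. The first lemma is the union bound.

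\begin{lem}\label{lem:union}
Let $Z$ be a stochastic process, $\mathscr A$ a subset of its index set, and $N,K\ge1$, $b\ge2$, $c>0$. Suppose that each $a\in\mathscr A$ is assigned nonrandom indices $a_1,a_2,\dots$ such that
\begin{itemize}
\item[(i)] for each $k$, the index $a_k$ takes at most $N^k$ values as $a$ ranges over $\mathscr A$;
\item[(ii)] $\xi_0(a):=Z(a_1)$ and $\xi_k(a):=c^{-1}b^{k}\big(Z(a_{k+1})-Z(a_k)\big)$, $k\ge1$, are $K$-sub-Gaussian;
\item[(iii)] $Z(a_k)\to Z(a)$ on every sample path.
\end{itemize}
Then for $0<\epsilon\le1/2$, with probability at least $1-2K\epsilon$,
\[
\sup_{a\in\mathscr A}|Z(a)|\le\Big(1+\frac{6c}{b}\Big)\sqrt{2\log(N/\epsilon)} .
\]
\end{lem}

The second lemma is the routine variance estimate, which is also needed in \cite{DS18}. It is the only place where the regularity of $\psi$ enters.

\begin{lem}\label{lem:var}
For every kernel $\psi$ there is a constant $c_0>0$ with the following property. Let $0<\delta\le1$ and $B=I_1\times\dots\times I_d\in\F$. If $B'\in\F$ is obtained by moving the endpoints of each $I_i$ by at most $\delta|I_i|$, then
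\[
\Var\big(Z(B)-Z(B')\big)\le c_0\,\delta .
\]
\end{lem}

\begin{rem}\label{rem:lines}
Apart from its support and $\norm\psi>0$, we use only the following property of $\psi$:
\begin{equation}\label{eq:lines}
\text{on every line parallel to a coordinate axis, $\psi$ has total variation at most $v<\infty$.}
\end{equation}
The constant in Theorem~\ref{thm:main} depends only on $d$ and $v/\norm\psi$. Condition \eqref{eq:lines} holds with $v=2$ for the functions $(1-\norm{x}_2^\beta)_+$, $0<\beta\le1$, used in \cite{DS18} against H\"older alternatives. So their mixed differences need not be examined. Other conditions on the kernel that avoid Hardy--Krause variation appear in \cite{PWM,S18}.
\end{rem}

Lemma~\ref{lem:union} also gives \cite[Theorem 2.2]{DS18}. For a subset $\mathscr A$ of a pseudometric space, let $\mathcal N(\varepsilon,\mathscr A)$ be the largest number of points of $\mathscr A$ whose mutual distances exceed $\varepsilon$.

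\begin{theorem}\label{thm:general}
Let $X$ be a process with continuous paths on a pseudometric space $(\mathscr T,\rho)$, and let $\sigma:\mathscr T\to(0,1]$. Let $K,L,M\ge1$ and $A,q,V,p>0$. Assume that for all $a,a'\in\mathscr T$, $\eta>0$ and $u,\delta\in(0,1]$,
\begin{itemize}
\item[(a)] $X(a)/\sigma(a)$ is $K$-sub-Gaussian, and $\sigma^2(a')\le\sigma^2(a)+\rho^2(a,a')$;
\item[(b)] $\p\big(|X(a)-X(a')|>\rho(a,a')\eta\big)\le Le^{-\eta^2/M}$;
\item[(c)] $\mathcal N\big(\sqrt{\delta u},\{\sigma^2\le\delta\}\big)\le Au^{-q}\delta^{-V}(\log(e/\delta))^p$.
\end{itemize}
Then there is a constant $C$, depending only on $M,A,q,V,p$, such that for all $s\ge0$,
\[
\p\bigg(\sup_{a\in\mathscr T}\frac{X^2(a)/\sigma^2(a)-2V\log(1/\sigma^2(a))}{\log\log(e^e/\sigma^2(a))}>C(1+s)\bigg)\le2(K+L)e^{-s}.
\]
\end{theorem}

\begin{rem}
In \cite{DS18} the tail bound in (a) is printed without an absolute value, but it is used in the two-sided form. That form is needed, as $X\equiv-1$ shows whenever $\inf\sigma=0$.
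\end{rem}

\section{Discussion}\label{sec:disc}

The proof shows why the leading term $\Gamma$ is the same in every dimension. The dimension enters the count of rounded boxes only through a power of $b=\ell+2$. Any such power is absorbed by the iterated logarithm in $D$.

For the same reason, the exponent of $\delta$ in Lemma~\ref{lem:var} is unimportant. If a kernel only satisfies that lemma with $\delta^\gamma$ in place of $\delta$, for some $\gamma>0$, we round in base $b^m$ with an integer $m\ge2/\gamma$, and only the constants change.

We have not tried to optimize the constants, so the tail bound is no substitute for simulated critical values. The minimax results of \cite[Section 3]{DS18} use Theorem~\ref{thm:main} only to know that the critical values are finite, and we do not revisit them.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Some useful concepts}

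For $g\in L_2([0,1]^d)$ the integral $\int g\,dW$ is linear in $g$ and has law $N(0,\norm g^2)$. This is all we use about the Brownian sheet.

\begin{Def}[Hardy--Krause variation]\label{def:HK}
For nonempty $S\subseteq\{1,\dots,d\}$, fix the coordinates outside $S$ at $1$. For a box $R\subseteq[-1,1]^S$, let $\Delta_S(R)$ be the mixed difference of $\psi$ over $R$, that is, the alternating sum of its values at the corners of $R$. Let $V_S$ be the supremum of $\sum_R|\Delta_S(R)|$ over all partitions of $[-1,1]^S$ by a finite grid. The Hardy--Krause variation of $\psi$ is $TV(\psi):=\sum_SV_S$.
\end{Def}

\begin{rem}[The continuous version]\label{rem:version}
Identify a box with its $2d$ endpoints, so that $\F$ is a relatively open subset of $[0,1]^{2d}$. By Lemma~\ref{lem:var} and normality, $\E|Z(B)-Z(B')|^{2m}$ is locally bounded by a multiple of the $m$th power of the distance between $B$ and $B'$. For $m>2d$ this is the hypothesis of Kolmogorov's continuity criterion. Hence $Z$ has a continuous version.
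\end{rem}

\subsection{Proof of Lemma~\ref{lem:union}}

Put $u:=\sqrt{2\log(N/\epsilon)}$. By (i), for each $k\ge0$ there are at most $N^{2k+1}\le N^{(k+1)^2}$ distinct variables $\xi_k(a)$. By (ii), the probability that $|\xi_k(a)|>(k+1)u$ for some $k$ and $a$ is at most
\[
K\sum_{k\ge0}N^{(k+1)^2}e^{-(k+1)^2u^2/2}=K\sum_{k\ge0}\epsilon^{(k+1)^2}\le2K\epsilon .
\]
Outside this event, (iii) gives for every $a\in\mathscr A$
\[
|Z(a)|=\Big|\xi_0(a)+c\sum_{k\ge1}b^{-k}\xi_k(a)\Big|
\le u+\frac{cu}{b}\sum_{k\ge1}\frac{k+1}{2^{k-1}}=\Big(1+\frac{6c}b\Big)u.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:var}}

\noindent\textbf{Step 1: Every kernel satisfies \eqref{eq:lines}.}
Fix $x_2,\dots,x_d\in[-1,1]$. In each coordinate $i\ge2$, write the value at $x_i$ as the value at $1$ minus the increment over $[x_i,1]$. For $-1\le y<y'\le1$ this gives
\[
\psi(y',x_2,\dots,x_d)-\psi(y,x_2,\dots,x_d)
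=\sum_{S\ni1}\pm\,\Delta_S\Big([y,y']\times\prod_{i\in S\setminus\{1\}}[x_i,1]\Big).
\]
Summing over a partition of $[-1,1]$ shows that $\psi(\cdot,x_2,\dots,x_d)$ has variation at most $TV(\psi)$ on $[-1,1]$. The same holds in the other directions, and hence $\sup|\psi|\le|\psi(1,\dots,1)|+d\,TV(\psi)$. Allowing for jumps at $\pm1$, we get \eqref{eq:lines} with $v=TV(\psi)+2\sup|\psi|$.

\medskip\noindent\textbf{Step 2: The variance bound.}
Let $g$ be the restriction of $\psi$ to a line parallel to the $i$th axis. By \eqref{eq:lines}, $g(y)=\nu((-\infty,y])$ for almost all $y$, where $\nu$ is a signed measure on $[-1,1]$ of total variation at most $v$. Thus $g((x-t)/h)=\int\mathbb I\{t+hy\le x\}\,\nu(dy)$ for almost all $x$, and
\[
\int\Big|g\Big(\frac{x-t_i}{h_i}\Big)-g\Big(\frac{x-t_i'}{h_i'}\Big)\Big|\,dx
\le\int\big|(t_i+h_iy)-(t_i'+h_i'y)\big|\,|\nu|(dy)\le v\delta|I_i| .
\]
Pass from $B$ to $B'$ one side at a time and integrate over the other coordinates. No side grows by more than a factor $3$, so $\int|\psi_B-\psi_{B'}|\le d\,3^{d-1}v\delta|B|$. Also $|\psi_B-\psi_{B'}|\le2\sup|\psi|\le v$. Therefore
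\[
\Var\big(Z(B)-Z(B')\big)
=\Big\lVert\frac{\psi_B}{\norm{\psi_B}}-\frac{\psi_{B'}}{\norm{\psi_{B'}}}\Big\rVert^2
\le\frac{4\norm{\psi_B-\psi_{B'}}^2}{\norm{\psi_B}^2}
\le\frac{2d\,6^dv^2}{\norm\psi^2}\,\delta.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

\noindent\textbf{Step 1: Rounding.}
For $B=I_1\times\dots\times I_d\in\F$, define integers $j_i\ge0$ by $2^{-j_i-1}<|I_i|\le2^{-j_i}$. Call $\ell:=j_1+\dots+j_d$ the \emph{level} of $B$, so that $|B|\le2^{-\ell}$, and set $b:=\ell+2$. For $k\ge1$, let $B_k$ be the box obtained by rounding the endpoints of each $I_i$ outward to multiples of $2^{-j_i}b^{-2k}$. Since $0$ and $1$ are such multiples, $B_k\in\F$. We check the hypotheses of Lemma~\ref{lem:union} for the boxes of a fixed level $\ell$.

(i) There are at most $b^d$ choices of $(j_1,\dots,j_d)$. Given these, the $i$th side of $B_k$ has at most $2^{j_i}b^{2k}$ possible left endpoints and at most $b^{2k}+1\le b^{3k}$ possible lengths. So $B_k$ takes at most $2^\ell b^{d+5dk}\le N^k$ values, where $N:=2^\ell b^{6d}$.

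(ii) Corresponding endpoints of the $i$th sides of $B_k$ and $B_{k+1}$ differ by at most $2^{-j_i}b^{-2k}\le2b^{-2k}|I_i|$, and $B_k\supseteq B$. By Lemma~\ref{lem:var} with $\delta=2b^{-2k}$, the standard deviation of $Z(B_{k+1})-Z(B_k)$ is at most $cb^{-k}$, where $c:=\sqrt{2c_0}$. So (ii) holds with $K=1$.

(iii) This follows from $B_k\to B$ and the continuity of $Z$.

\medskip\noindent\textbf{Step 2: Summing over levels.}
Apply Lemma~\ref{lem:union} at each level with $\epsilon=e^{-s}b^{-2}$. The exceptional probabilities add up to at most $2e^{-s}\sum_{b\ge2}b^{-2}\le2e^{-s}$. Outside the exceptional events, every box $B$ of every level $\ell$ satisfies
\begin{equation}\label{eq:square}
Z^2(B)\le\Big(1+\frac{6c}b\Big)^2\big(2\ell\log2+(12d+4)\log b+2s\big)\le2\ell\log2+C_1(\log b+s).
\end{equation}
Here $C_1\ge1$ depends only on $c$ and $d$. The second inequality holds because $(1+6c/b)^2-1=O(1/b)$, $\ell<b$ and $\log b\ge\log2$.

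\medskip\noindent\textbf{Step 3: Taking square roots.}
Let $r:=|B|\le2^{-\ell}$. Then $2\ell\log2\le\Gamma^2(r)$. Also $b\le2\log(e^e/r)$, so $\log b\le2\log\log(e^e/r)$. With $C:=2C_1$, inequality \eqref{eq:square} gives
\[
Z^2(B)\le\Gamma^2(r)+y,\qquad y:=C(1+s)\log\log(e^e/r)\ge1 .
\]
Since $\Gamma^2(r)+y\ge\log(e/r)$, we conclude that
\[
|Z(B)|-\Gamma(r)\le\frac{y}{\sqrt{\Gamma^2(r)+y}+\Gamma(r)}\le\frac{y}{\sqrt{\log(e/r)}}=C(1+s)D(r).
\]
Thus $T(W,\psi)\le C(1+s)$ with probability at least $1-2e^{-s}$. \qed

\appendix
\section{Proof of Theorem~\ref{thm:general}}\label{app}

Put $Z:=X/\sigma$. By (a), $|\sigma(a)-\sigma(a')|\le\rho(a,a')$, so $Z$ has continuous paths. For $\ell\ge0$ let $\mathscr A_\ell:=\{2^{-\ell-1}<\sigma^2\le2^{-\ell}\}$ and $b:=\ell+2$.

For each $k\ge1$, choose a maximal subset of $\mathscr A_\ell$ whose mutual distances exceed $2^{-\ell/2}b^{-k}$. By (c) with $\delta=2^{-\ell}$ and $u=b^{-2k}$, it has at most $N^k$ points, where $N:=(1+A)2^{V\ell}b^{2q+p}$. For $a\in\mathscr A_\ell$, let $a_k$ be a point of this subset within distance $2^{-\ell/2}b^{-k}$ of $a$. Then (i) and (iii) of Lemma~\ref{lem:union} hold, and $\rho(a_k,a_{k+1})\le3b^{-k}\sigma(a_k)$. Moreover,
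\[
|Z(a_{k+1})-Z(a_k)|\le\frac{|X(a_{k+1})-X(a_k)|+\rho(a_k,a_{k+1})\,|Z(a_{k+1})|}{\sigma(a_k)} .
\]
By (a) and (b), the right side exceeds $3(\sqrt M+1)b^{-k}\eta$ with probability at most $(K+L)e^{-\eta^2/2}$. So (ii) holds with $c=3(\sqrt M+1)$ and with $K+L$ in place of $K$.

Take $\epsilon=e^{-s}b^{-2}$ and sum over $\ell$, as in Step 2 of Section~\ref{pf:main}. With probability at least $1-2(K+L)e^{-s}$, for all $\ell$ and all $a\in\mathscr A_\ell$,
\[
Z^2(a)\le2V\ell\log2+C_1(\log b+s)\le2V\log\frac1{\sigma^2(a)}+2C_1(1+s)\log\log\frac{e^e}{\sigma^2(a)},
\]
where $C_1$ now depends only on $M,A,q,V,p$. \qed

\end{document}
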